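\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}

\title[The Libgober-Teitelbaum and Batyrev-Borisov mirrors]{An elementary derived equivalence of the Libgober-Teitelbaum and the Batyrev-Borisov mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Malter's theorem that the Libgober-Teitelbaum and the Batyrev-Borisov mirrors of two cubics in $\P^5$ are derived equivalent. We describe both mirrors by a single $2\times2$ matrix of cubics and obtain the equivalence by comparing line bundles on two blow-ups.
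\end{abstract}

\maketitle

\section{Introduction}

\noindent The mirror construction of Libgober and Teitelbaum \cite{LT93} starts from the threefold $V_\lambda\subseteq\P^5$ cut out by
\[
Q_{1,\lambda}=x_0^3+x_1^3+x_2^3-3\lambda x_3x_4x_5,\qquad
Q_{2,\lambda}=x_3^3+x_4^3+x_5^3-3\lambda x_0x_1x_2
\]
and divides it by a diagonal group $G_{81}$ of order $81$. The construction of Batyrev and Borisov \cite{BB96} leads instead to a complete intersection in a toric stack $\mathcal X_\nabla$ with twelve Cox variables (see \S\ref{sec:BB}). Homological Mirror Symmetry predicts that the two mirrors have the same derived category, and Malter confirmed this. In this paper we give an elementary proof of that result.

\begin{Theorem}[Theorem 1.1 in \cite{Mal23}]\label{Thm:main}
Suppose that $\lambda\in\C$ satisfies $\lambda^6\neq0,1$, and put
\begin{align*}
p_{1,\lambda}&=x_0^3x_6^3+x_1^3x_7^3+x_2^3x_8^3-3\lambda x_3x_4x_5x_6x_7x_8,\\
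p_{2,\lambda}&=x_3^3x_9^3+x_4^3x_{10}^3+x_5^3x_{11}^3-3\lambda x_0x_1x_2x_9x_{10}x_{11}.
\end{align*}
Then the stacks $\mathcal Z_\lambda=Z(p_{1,\lambda},p_{2,\lambda})\subseteq\mathcal X_\nabla$ and $\mathcal V_{LT,\lambda}=[V_\lambda/G_{81}]$ satisfy
\[
\dbcoh{\mathcal V_{LT,\lambda}}\simeq\dbcoh{\mathcal Z_\lambda}.
\]
\end{Theorem}

The proof in \cite{Mal23} passes to categories of singularities and varies a GIT quotient. For this it needs a regular triangulation of fourteen points and a containment of ideals. Kelly and Malter \cite{KM24} later found a general method which avoids such containments; it rests on factorization categories, categorical resolutions and variation of GIT. Rossi \cite{Ros23} compares models of the two mirrors by means of Kawamata's theorems on threefold flops.

We use none of these tools. Instead, we show that $\mathcal Z_\lambda\cong[X/H]$, where $X$ is a fibre product of two Hesse pencils, that is, a Schoen threefold \cite{Sch88}, and $H=G_{81}/\mu_3$. One gets from $V_\lambda$ to $X$ by blowing up $18$ points, dividing by $\mu_3$ and flopping $81$ disjoint curves. A short criterion on line bundles, applied twice, then gives an explicit equivalence. Beyond the formalism of derived functors, we only need Koszul complexes and the cohomology of a smooth blow-up.

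That $V_\lambda/G_{81}$ is birational to $X/H$ was shown by Chen and Scheidegger \cite[\S4]{CS26}, who credit Malter with an independent proof of parts of this. Our argument needs the isomorphism of $[X/H]$ with the Batyrev-Borisov stack itself. The two equivalences that we compose are equivariant cases of the McKay correspondence \cite{BKR01} and of the flop equivalence of Bondal and Orlov \cite{BO95}. The idea of testing such functors on a range of line bundles comes from \cite{BO95} and from Kawamata \cite{Kaw05}. We prove both equivalences directly.

Section \ref{sec:Back} contains the criterion. In Section \ref{sec:mirrors} we describe the two mirrors and identify $\mathcal Z_\lambda$ with $[X/H]$. Theorem \ref{Thm:main} is proved in Section \ref{sec:linking}.

\section{Background}\label{sec:Back}

\noindent We work over $\C$, and all functors are derived. A set of objects \newterm{generates} a triangulated category if it lies in no proper thick subcategory.

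\subsection{Generating line bundles}

For $e\geq0$, let
\[
P_e=\big((\C^3\setminus0)\times(\C^3\setminus0)\times(\C^2\setminus0)\big)/(\C^\ast)^3.
\]
Here the coordinates $y=(y_0,y_1,y_2)$ have degree $(1,0,0)$, the coordinates $z=(z_0,z_1,z_2)$ have degree $(0,1,0)$, and the two \newterm{fibre coordinates} have degrees $(-e,0,1)$ and $(0,-e,1)$. Thus $P_e$ is a $\P^1$-bundle over $\P^2\times\P^2$, with line bundles $\O(i,j,k)$.

Let a finite abelian group $G$ act diagonally on $P_e$ or on $\P^5$. If $\varphi$ is a ratio of semi-invariant homogeneous polynomials, then its divisor is invariant, and we write $\O[\varphi]$ for the equivariant line bundle $\O(\operatorname{div}\varphi)$. The other linearisations of this bundle are its twists by the characters of $G$. We keep the same notation for restrictions to subvarieties. The next lemma is standard; compare \cite{Bei78,Orl09}.

\begin{Lemma}\label{Lem:gen}
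Let a finite abelian group $G$ act on a smooth projective variety $S$.
\begin{enumerate}
\item[(a)] If $L$ is an ample equivariant line bundle, then the twists of the $L^{n}$, $n\in\Z$, by the characters of $G$ generate $\dbcoh{[S/G]}$.
\item[(b)] Suppose that $S\subseteq P_e$, with $G$ acting diagonally, and fix $k_0\in\Z$. Then the bundles $\O(i,j,k)$ with $0\le i,j\le2$ and $k\in\{k_0,k_0+1\}$, taken with all their linearisations, generate $\dbcoh{[S/G]}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) An equivariant coherent sheaf $\mathcal F$ has a left resolution by finite sums of these bundles. Cutting it off in degree $-n$ gives a complex whose only cohomology sheaves are $\mathcal F$ in degree $0$ and some $\mathcal F'$ in degree $-n$. For $n>\dim S$ we have $\operatorname{Ext}^{n+1}(\mathcal F,\mathcal F')=0$, so $\mathcal F$ is a direct summand of that complex.

(b) The Koszul complexes on $y$, on $z$ and on the two fibre coordinates are exact and equivariant. By the first two, the thick subcategory in question contains every linearisation of $\O(i,j,k)$ for all $i,j\in\Z$ and $k\in\{k_0,k_0+1\}$. The third extends this to all $k$. Now apply (a).
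\end{proof}

\subsection{A criterion for the equivalence of derived categories}

Consider morphisms $\mathcal X\xleftarrow{f}\mathcal W\xrightarrow{g}\mathcal Y$ of stacks, each of which is the quotient of a smooth projective variety by a finite group. We call an effective divisor $D$ on $\mathcal W$ \newterm{negligible} for $f$ if the natural map $\O_{\mathcal X}\to f_\ast\O_{\mathcal W}(D)$ is an isomorphism.

For example, let $f$ be the blow-up of a smooth centre of codimension $c$. Then every exceptional divisor with coefficients in $\{0,\dots,c-1\}$ is negligible. Indeed, $f_\ast\O=\O$, and raising the coefficient of a component from $k-1$ to $k$ does not change the pushforward, because $\O_{\P^{c-1}}(-k)$ has no cohomology for $0<k<c$.

\begin{proposition}\label{Prop:criterion}
Let $(L_\alpha)$ and $(M_\alpha)$ be families of line bundles which generate $\dbcoh{\mathcal X}$ and $\dbcoh{\mathcal Y}$ respectively. Suppose that
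\[
f^\ast L_\alpha\cong (g^\ast M_\alpha)(D_\alpha)
\]
for every $\alpha$, where $D_\alpha$ is negligible for both $f$ and $g$. Then $\Phi=g_\ast f^\ast$ is an equivalence $\dbcoh{\mathcal X}\to\dbcoh{\mathcal Y}$.
\end{proposition}

\begin{proof}
Fix $\alpha$ and omit it from the notation. Let $\iota:g^\ast M\to f^\ast L$ be the inclusion. By the projection formula, its adjoint $M\to\Phi L$ is the map $M\to M\otimes g_\ast\O(D)$, so it is an isomorphism. For an object $A$ of $\dbcoh{\mathcal X}$, consider
\[
\Hom(L,A)\xrightarrow{\ \Phi\ }\Hom(\Phi L,\Phi A)\cong\Hom(g^\ast M,f^\ast A)\cong\Hom(L,A\otimes f_\ast\O(D)).
\]
A morphism $\phi$ goes to $f^\ast\phi\circ\iota$ in the third group. The composite is therefore induced by $\O\to f_\ast\O(D)$, and so is bijective.

The objects $C$ for which $\Phi$ is bijective on $\Hom(C,A)$ for all $A$ form a thick subcategory. It contains the $L_\alpha$, so $\Phi$ is fully faithful. The essential image of $\Phi$ is thick, since the bounded derived category of an abelian category is idempotent complete \cite{BS01}. It contains the $M_\alpha$, so it is all of $\dbcoh{\mathcal Y}$.
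\end{proof}

\section{The two mirror constructions}\label{sec:mirrors}

\noindent From now on $\lambda^6\ne0,1$, and we drop $\lambda$ from $V_\lambda$, $Q_{i,\lambda}$ and $p_{i,\lambda}$. Group the variables into triples, each indexed by $0,1,2$:
\[
a=(x_0,x_1,x_2),\quad b=(x_3,x_4,x_5),\quad s=(x_6,x_7,x_8),\quad t=(x_9,x_{10},x_{11}).
\]
Triples are multiplied entrywise. With $F(y)=y_0^3+y_1^3+y_2^3$ and $\Pi(y)=y_0y_1y_2$, we have
\[
p_1=F(as)-3\lambda\Pi(b)\Pi(s),\qquad p_2=F(bt)-3\lambda\Pi(a)\Pi(t).
\]
Setting $s=t=(1,1,1)$ gives $Q_1$ and $Q_2$.

\subsection{The Batyrev-Borisov stack}\label{sec:BB}

The fan of $\mathcal X_\nabla$ is fixed in \cite[\S3.1]{Mal23}. Its ray generators $\rho_0,\dots,\rho_{11}$, corresponding to $x_0,\dots,x_{11}$, are the columns of
\[
\left(\begin{array}{rrr|rrr|rrr|rrr}
3&0&0&-1&-1&-1&2&-1&-1&0&0&0\\
0&3&0&-1&-1&-1&-1&2&-1&0&0&0\\
0&0&3&-1&-1&-1&-1&-1&2&0&0&0\\
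-1&-1&-1&3&0&0&0&0&0&2&-1&-1\\
-1&-1&-1&0&3&0&0&0&0&-1&2&-1
\end{array}\right).
\]
Its $42$ maximal cones correspond to the following sets of variables, where $i<i'$ and $j<j'$:\footnote{This is Table 1 of the arXiv version of \cite{Mal23}, with two misprints corrected. The entries $\rho_3\rho_4\rho_7\rho_8\rho_{10}$ and $\rho_5\rho_7\rho_8\rho_9\rho_{10}$ must read $\rho_3\rho_4\rho_7\rho_8\rho_9$ and $\rho_4\rho_7\rho_8\rho_9\rho_{10}$. As printed, they do not fit into a fan with the other forty, because $\rho_3+\rho_{10}=\rho_4+\rho_9$ and $3(\rho_5+\rho_9+\rho_{10})=\rho_3+\rho_4+\rho_5$.}
\begin{equation}\label{eq:cones}
\begin{array}{lll}
\{a_0,a_1,a_2,t_j,t_{j'}\},&\{a_i,a_{i'},s_i,t_j,t_{j'}\},&\{a_{i'},s_i,s_{i'},t_j,t_{j'}\},\\[2pt]
\{b_0,b_1,b_2,s_i,s_{i'}\},&\{b_j,b_{j'},t_j,s_i,s_{i'}\},&\{b_{j'},t_j,t_{j'},s_i,s_{i'}\}.
\end{array}
\end{equation}

By definition, $\mathcal X_\nabla=[U/\Gamma]$ is given by the Cox construction \cite[\S5.1]{CLS}. A point of $\C^{12}$ lies in $U$ if the variables vanishing at it all belong to one of the sets \eqref{eq:cones}. The group $\Gamma\subseteq(\C^\ast)^{12}$ is the common kernel of the five characters given by the rows of the matrix, so
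\[
\Gamma=\{(a,b,s,t)\in(\C^\ast)^{12}\mid (a_is_i)^3=\Pi(b)\Pi(s),\ (b_it_i)^3=\Pi(a)\Pi(t)\text{ for }i=0,1,2\}.
\]
The sixth equation follows from the other five, as the product of all six is an identity. Thus $\mathcal Z_\lambda=[Y/\Gamma]$, where $Y=Z(p_1,p_2)\cap U$.

\begin{Lemma}\label{Lem:open}
A solution of $p_1=p_2=0$ lies in $U$ if and only if
\[
as\neq0,\qquad bt\neq0,\qquad(\Pi(a),\Pi(b))\neq(0,0).
\]
\end{Lemma}

\begin{proof}
Everything is symmetric under $(a,s)\leftrightarrow(b,t)$. Take a solution in $U$. No set in \eqref{eq:cones} contains both an $a_i$ and a $b_j$, which gives the third condition. Only sets of the first type allow $as=0$, and then $p_1=-3\lambda\Pi(b)\Pi(s)\neq0$. Hence $as\neq0$, and likewise $bt\ne0$.

Conversely, suppose that the conditions hold, say with $\Pi(a)\neq0$. Choose $s_i,s_{i'}$ to include all vanishing entries of $s$. If no entry of $t$ vanishes, a set of the fourth type contains all vanishing variables. If $t_n=0$, then $F(bt)=0$, so the two other entries of $bt\neq0$ are both non-zero. The vanishing variables then lie in $\{b_n,t_n,s_i,s_{i'}\}$, and hence in a set of the fifth or sixth type.
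\end{proof}

\subsection{The Libgober-Teitelbaum stack}\label{sec:LT}

Let $\zeta$ be a primitive ninth root of unity. The group $G=G_{81}$ is the group of $81$ automorphisms of $\P^5$ generated by the diagonal matrices
\[
(\zeta^3,\zeta^{-3},1,1,1,1),\quad(1,1,1,\zeta^{-3},\zeta^3,1),\quad(\zeta,\zeta^4,\zeta,\zeta^{-1},\zeta^{-4},\zeta^{-1}).
\]
These lie in the subgroup of $\Gamma$ on which $s=t=(1,1,1)$, namely
\[
\Gamma_0=\{(a,b)\in(\C^\ast)^6\mid a_i^3=\Pi(b),\ b_i^3=\Pi(a)\text{ for }i=0,1,2\}.
\]
An element of $\Gamma_0$ with $a_0=1$ is determined by $a_1,a_2,b_0,b_1$, with three choices for each in turn. Hence $G=\Gamma_0/\C^\ast$. Let $\mu_3\subseteq G$ be the subgroup acting by $(a:b)\mapsto(a:\omega b)$ with $\omega^3=1$, and put $H=G/\mu_3$.

The plane cubics $F=0$ and $\Pi=0$ meet in nine distinct points, hence transversally. We call this set of points $B$.

\begin{Lemma}\label{Lem:smooth}
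The variety $V$ is a smooth threefold, and it meets each of the planes $\{a=0\}$ and $\{b=0\}$ transversally in nine points.
\end{Lemma}

\begin{proof}
On either plane the equations of $V$ become $F=\Pi=0$. This gives the second claim, and smoothness at these points. Now suppose that $u\,dQ_1+v\,dQ_2=0$ at a point with $a\ne0$ and $b\neq0$. Then the cubics $uF-3\lambda v\Pi$ and $vF-3\lambda u\Pi$ are singular at $a$ and $b$ respectively. A Hesse cubic $uF-3w\Pi$ is singular only if $u(u^3-w^3)=0$. So $u(u^3-\lambda^3v^3)=v(v^3-\lambda^3u^3)=0$, and $\lambda^6\neq1$ forces $u=v=0$.
\end{proof}

\subsection{Expressing Batyrev-Borisov as a finite quotient}\label{sec:Schoen}

Consider the matrix
\[
m(y,z)=\begin{pmatrix}F(y)&-3\lambda\Pi(z)\\-3\lambda\Pi(y)&F(z)\end{pmatrix}.
\]
The row sums of $m(a,b)$ are $Q_1$ and $Q_2$. Denote the fibre coordinates of $P_0=\P^2\times\P^2\times\P^1$ by $(u,v)$, and define $X\subseteq P_0$ by $(u,v)\,m(y,z)=0$, that is, by
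\begin{equation}\label{eq:X}
uF(y)=3\lambda v\Pi(y),\qquad vF(z)=3\lambda u\Pi(z).
\end{equation}
Let $(a,b)\in\Gamma_0$ act on $P_0$ by $(y,z,u,v)\mapsto(ay,bz,\Pi(a)u,\Pi(b)v)$. This action factors through $H$ and preserves $X$.

\begin{proposition}\label{Prop:Schoen}
There is an isomorphism of stacks $\mathcal Z_\lambda\cong[X/H]$.
\end{proposition}

\begin{proof}
Let $\widehat X\subseteq(\C^3\setminus0)^2\times(\C^2\setminus0)$ be defined by \eqref{eq:X}. It is a $(\C^\ast)^3$-torsor over $X$. Under
\[
\pi(a,b,s,t)=(as,\ bt,\ \Pi(a),\ \Pi(b)),
\]
the equations \eqref{eq:X} pull back to $\Pi(a)p_1=\Pi(b)p_2=0$. By Lemma \ref{Lem:open}, we obtain a morphism $\pi:Y\to\widehat X$, which exhibits $Y$ as the scheme over $\widehat X$ defined by the two systems
\begin{align}
as&=y,&\Pi(a)&=u,&3\lambda v\,\Pi(s)&=F(y),\label{eq:sys}\\
bt&=z,&\Pi(b)&=v,&3\lambda u\,\Pi(t)&=F(z),\notag
\end{align}
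one in the unknowns $(a,s)$ and the other in $(b,t)$.

The torus $T=\{c\in(\C^\ast)^3\mid\Pi(c)=1\}$ acts on the solutions of \eqref{eq:sys} by $(a,s)\mapsto(ca,c^{-1}s)$. We claim that they form a $T$-torsor over $\widehat X$. Consider the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
\text{open subset of }\widehat X&a&s\\
\hline
u\neq0&(u,1,1)&(y_0/u,\ y_1,\ y_2)\\
vy_1y_2\neq0&(u,1,1)&(F(y)/(3\lambda vy_1y_2),\ y_1,\ y_2)\\
vF(y)\neq0&(3\lambda vy_0/F(y),\ y_1,\ y_2)&(F(y)/(3\lambda v),1,1)\\
\hline
\end{array}
\]
Over each of these open sets, \eqref{eq:sys} forces the two unknowns shown as $1$ to be invertible, so a unique element of $T$ makes them equal to $1$. Four of the five equations \eqref{eq:sys} then give the other entries of the row, and the fifth becomes the first equation of \eqref{eq:X}. So the solutions form a trivial torsor there. Up to permuting indices, these sets cover $\widehat X$: if $u=0$ then $v\neq0$, and if $F(y)=0$ then at least two entries of $y$ are non-zero. This proves the claim. The same holds for the second system, so $\pi$ is a $T^2$-torsor.

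Let $K\subseteq(\C^\ast)^{12}$ be the subgroup on which $as$ and $bt$ are constant triples and $\Pi(a)=\Pi(b)$. It lies in $\Gamma$. The homomorphism $(a_0s_0,b_0t_0,\Pi(a)):K\to(\C^\ast)^3$ is surjective with kernel $T^2$, and $\pi$ is equivariant for it. Therefore $Y\to X$ is a $K$-torsor, and $[Y/\Gamma]\cong[X/(\Gamma/K)]$.

Every $(s,t)\in(\C^\ast)^6$ occurs in an element of $K$: take $a=\gamma s^{-1}$ and $b=\delta t^{-1}$ for scalars with $\gamma^3/\Pi(s)=\delta^3/\Pi(t)$. Hence $\Gamma=K\Gamma_0$. Setting $s=t=(1,1,1)$ shows that $K\cap\Gamma_0$ is the preimage of $\mu_3$ in $\Gamma_0$. Thus $\Gamma/K\cong H$. Since $\pi$ is $\Gamma_0$-equivariant, this group acts on $X$ as specified.
\end{proof}

\section{A derived equivalence between the two mirrors}\label{sec:linking}

\noindent The threefold $X$ records the left kernel of $m$. We link it to $V$ through the threefold which records the right kernel. Denote the fibre coordinates of $P_3$ by $(u',v')$, and let
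\[
X'=\left\{m(y,z)\begin{pmatrix}u'\\v'\end{pmatrix}=0\right\}\subseteq P_3.
\]
Let $(a,b)\in\Gamma_0$ act on $P_1$ and $P_3$ by $(y,z)\mapsto(ay,bz)$, fixing the fibre coordinates. This gives an action of $G$ on $P_1$, and an action of $H$ on $P_3$ which preserves $X'$.

\subsection{Relating $V$ and $X'$}

Denote the fibre coordinates of $P_1$ by $(\sigma,\tau)$. There are equivariant morphisms
\[
\P^5\longleftarrow P_1\longrightarrow P_3,\qquad\text{given by}\quad(a:b)=(\sigma y:\tau z)\quad\text{and}\quad(u',v')=(\sigma^3,\tau^3).
\]
The first is the blow-up of the planes $\{a=0\}$ and $\{b=0\}$. The second is the quotient by $\mu_3$, whose fixed locus is $\{\sigma\tau=0\}$. The preimages of $V$ and of $X'$ are the same subscheme $W\subseteq P_1$, as their equations coincide.

By Lemma \ref{Lem:smooth}, $W$ is the blow-up of $V$ in $18$ points. Its exceptional locus is the disjoint union of $E_a=\{\sigma=0\}$ and $E_b=\{\tau=0\}$. The fixed locus of $\mu_3$ on $W$ is this smooth divisor, so $X'=W/\mu_3$ is smooth. We obtain morphisms
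\[
[V/G]\xleftarrow{\ f\ }[W/G]\xrightarrow{\ g\ }[X'/H].
\]

\begin{proposition}\label{Prop:McKay}
The functor $g_\ast f^\ast:\dbcoh{[V/G]}\to\dbcoh{[X'/H]}$ is an equivalence.
\end{proposition}

\begin{proof}
For $0\le i,j\le2$, $k\in\Z$ and a character $\chi$ of $H$, put
\[
L=\O[a_0^{i+3k}b_0^j]\otimes\chi,\qquad M=\O[y_0^{i+3k}z_0^j(u')^k]\otimes\chi,\qquad D=iE_a+jE_b.
\]
Since $a_0=\sigma y_0$, $b_0=\tau z_0$ and $u'=\sigma^3$, we have $f^\ast L\cong(g^\ast M)(D)$.

The divisor $D$ is negligible for $f$, which is a blow-up in codimension three. The functor $g_\ast$ is a finite pushforward followed by taking $\mu_3$-invariants. An invariant rational function has order divisible by $3$ along each component of $E_a+E_b$, so it is regular wherever its poles are bounded by $D$. Hence $D$ is negligible for $g$ as well.

The bundle $M$ is $\O(i,j,k)$ with an arbitrary linearisation, so the $M$ generate by Lemma \ref{Lem:gen}(b). Write $\O[b_0/a_0]\cong\O\otimes\psi$. The character $\psi$ is non-trivial on $\mu_3$, so every character of $G$ has the form $\psi^j\chi$. Therefore the bundles $L\cong\O[a_0]^{i+j+3k}\otimes\psi^j\chi$ run through all twists of all powers of $\O[a_0]$, and they generate by Lemma \ref{Lem:gen}(a). Now apply Proposition \ref{Prop:criterion}.
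\end{proof}

\subsection{Relating $X'$ and $X$}

Both $X'$ and $X$ project equivariantly to the hypersurface $N=\{\det m=0\}\subseteq\P^2\times\P^2$, and both projections are isomorphisms where $m\neq0$. Let $W'=X'\times_NX$. Its equations say precisely that
\begin{equation}\label{eq:rankone}
m(y,z)=r\begin{pmatrix}v\\-u\end{pmatrix}\begin{pmatrix}v'&-u'\end{pmatrix}
\end{equation}
for a unique $r$, which is a section of a line bundle on $W'$.

The matrix $m$ vanishes exactly at the $81$ points of $B\times B$. At each of them its four entries are local coordinates on $\P^2\times\P^2$, because $F$ and $\Pi$ meet transversally. So, \'etale locally, we may treat $m$ as a matrix of independent variables. In that model $X'$ and $X$ are the total spaces of $\O(-1)^{\oplus2}$ over the lines with coordinates $(u':v')$ and $(u:v)$. By \eqref{eq:rankone}, $W'$ is the total space of $\O(-1,-1)$ over the product of the two lines, which is the blow-up of either zero section. Hence $X$ is smooth, and the morphisms
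\[
[X'/H]\xleftarrow{\ f'\ }[W'/H]\xrightarrow{\ g'\ }[X/H]
\]
are blow-ups of smooth curves, with the same exceptional divisor $E=\{r=0\}$.

\begin{proposition}\label{Prop:flop}
The functor $g'_\ast f'^\ast:\dbcoh{[X'/H]}\to\dbcoh{[X/H]}$ is an equivalence.
\end{proposition}

\begin{proof}
For $k\in\{0,1\}$ and an $H$-equivariant line bundle $R$ on $\P^2\times\P^2$, put
\[
L=R\otimes\O[1/u']^{k},\qquad M=R\otimes\O[u/F(z)]^{k},\qquad D=kE.
\]
The bottom right entry of \eqref{eq:rankone} reads $F(z)=ruu'$, so $f'^\ast L\cong(g'^\ast M)(D)$. The divisor $D$ is negligible for $f'$ and $g'$, which are blow-ups in codimension two. The $L$ are all the linearisations of the bundles $\O(i,j,0)$ and $\O(i,j,-1)$, for $i,j\in\Z$. The $M$ are all the linearisations of the bundles $\O(i,j,0)$ and $\O(i,j,1)$. Both families generate by Lemma \ref{Lem:gen}(b), so Proposition \ref{Prop:criterion} applies.
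\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Propositions \ref{Prop:McKay}, \ref{Prop:flop} and \ref{Prop:Schoen} give, in this order,
\[
\dbcoh{\mathcal V_{LT,\lambda}}\simeq\dbcoh{[X'/H]}\simeq\dbcoh{[X/H]}\simeq\dbcoh{\mathcal Z_\lambda}.\qedhere
\]
\end{proof}

\begin{remark}
Propositions \ref{Prop:McKay} and \ref{Prop:flop} hold, with the same proofs, for any subgroup of $G_{81}$ containing $\mu_3$. Taking $\mu_3$ itself shows that the orbifold $[V_\lambda/\mu_3]$ is derived equivalent to the smooth Schoen threefold $X$.
\end{remark}

\end{document}
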